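\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\M}{\mathcal{M}[-a,a]}
\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of posterior contraction\\ for Dirichlet-Laplace mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorems of Gao and van der Vaart on posterior
contraction for Dirichlet process mixtures of the Laplace density, in the
Wasserstein, Hellinger and $L_q$ metrics. It rests on a deterministic comparison
of the marginal likelihood with the maximum likelihood, and uses no tests, entropy
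bounds or Fourier analysis. All rates come out faster. Up to logarithmic factors,
the Hellinger rate improves from $n^{-3/8}$ to $n^{-2/5}$ and the $W_1$-rate from
$n^{-1/8}$ to $n^{-1/5}$.
\end{abstract}

\section{Introduction}

Let $f(x)=e^{-|x|}/2$ be the Laplace density. The Dirichlet-Laplace model
describes data $X_1,\ldots,X_n$ in two stages:
\begin{enumerate}
\item[(i)] A mixing distribution $G$ on $[-a,a]$ is drawn from the Dirichlet
process $\Pi=\DP(\alpha)$.
\item[(ii)] Given $G$, the data are independent with density
$p_G(x)=\int f(x-z)\,dG(z)$.
\end{enumerate}
Suppose that the data actually come from $p_{G_0}$, for a fixed $G_0$. We ask how
fast the posterior distribution concentrates near the truth. The error can be
measured on the mixing distribution, by the Wasserstein metrics $W_k$, or on the
mixed density, by the Hellinger and $L_q$ metrics.

Following work of Nguyen \cite{Nguyen} on general mixtures, Gao and van der Vaart
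\cite[Theorems 1 and 2]{GV} obtained the rates
\begin{equation}\label{eq-old}
n^{-\frac{3}{8k+16}}(\log n)^{\frac{k+7/8}{k+2}},\qquad
\Bigl(\frac{\log n}{n}\Bigr)^{\frac38},\qquad
\Bigl(\frac{\log n}{n}\Bigr)^{\frac{q+1}{q(q+2)}},
\end{equation}
for $W_k$ with $k\ge1$, the Hellinger distance, and $L_q$ with $2\le q<\infty$,
respectively. They construct finite approximations by Fourier methods, derive
entropy bounds in three metrics and a lower bound on the prior mass of
Kullback-Leibler neighbourhoods, and extend the testing theorem of \cite{GGV} to
discrepancies that are not metrics. A smoothing inequality links the Wasserstein
and Hellinger distances.

Scricciolo \cite{Scr} carried the density rate $n^{-3/8}$ over to mixing
distributions with unbounded support, again through general contraction theorems.
Rousseau and Scricciolo \cite{RS} reached $n^{-2/5}$ for the density and
$n^{-1/5}$ for $W_1$, up to logarithmic factors. Their prior is different, as it
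models $G$ by a Dirichlet mixture of normal densities, and they assume that $G_0$
has a density. The rate $n^{-1/5}$ also appears in the minimax bounds of Dedecker,
Fischer and Michel \cite{DFM}, for classes defined by moment conditions.

In this paper we prove the two theorems of \cite{GV}, with faster rates, from the
single inequality
\begin{equation}\label{eq-key}
\sup_G\prod_{i=1}^n p_G(x_i)\le
e^{Cn^{1/5}(\log n)^{4/5}}\int\prod_{i=1}^n p_G(x_i)\,d\Pi(G),
\end{equation}
which holds for \emph{all} $x_1,\ldots,x_n\in\RR$. Applied at a generic $G$ it
replaces the entropy bounds and the tests. Applied at $G_0$ it replaces the
Kullback-Leibler prior mass condition. Because the data in \eqref{eq-key} are
fixed, a finite approximation to $G$ may depend on them, and we use this freedom
to cancel the first-order change in the log likelihood. The Hellinger rate follows
from \eqref{eq-key} by Fubini's theorem, and the other rates follow by comparing
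metrics. Beyond calculus we need only Carath\'eodory's theorem and the moments of
the Dirichlet distribution.

Several of the ingredients are borrowed. Discretization of a mixing distribution
by Carath\'eodory's theorem is used in \cite{Lindsay,GhV,GV}, and the function $s$
in Lemma~\ref{lem-finite} is, up to a constant, Lindsay's gradient function
\cite{Lindsay}. Partitions that control both length and mass are familiar from
adaptive spline approximation \cite{BS}. Inequalities of the type \eqref{eq-key}
are known as regret bounds in universal coding (see \cite{TB}), and
Lemma~\ref{lem-dirichlet} is a crude version of the calculation for Dirichlet
weights in \cite{KT}. The idea of avoiding tests by bounding one square root of the
likelihood by its maximum and integrating the other is that of Walker and Hjort
\cite{WH}. The first half of the proof of Lemma~\ref{lem-wasserstein} reproves an
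inequality of Rio \cite{Rio} between $W_2$ and the Zolotarev distance (see also
\cite{BB}). The second half inverts the Laplace convolution by a differential
operator, as Bariletto, Le, Rinaldo and Ho \cite{BLRH} do to bound $W_1^2$ by the
$L_1$-distance of the mixtures. Our contribution is the bound \eqref{eq-key} and
the resulting short route to the theorems.

Section~\ref{sec-main} states the results. Section~\ref{sec-finite} contains the
finite approximation, and Section~\ref{sec-marginal} proves \eqref{eq-key} and the
Hellinger rate. The theorems are deduced in Sections~\ref{sec-proof1}
and~\ref{sec-proof2}.

\subsection{Notation and preliminaries}

Fix $a>0$ and write $\M$ for the probability measures on $[-a,a]$. For $k\ge1$,
$W_k(G_1,G_2)$ is the infimum of $(\E|Z_1-Z_2|^k)^{1/k}$ over all pairs with
$Z_1\sim G_1$ and $Z_2\sim G_2$. For densities $p_1,p_2$ the Hellinger distance is
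$h(p_1,p_2)=\|\sqrt{p_1}-\sqrt{p_2}\|_2$, so that
\[
\int\sqrt{p_1p_2}\,dx=1-\tfrac12h^2(p_1,p_2),\qquad
\|p_1-p_2\|_1\le 2h(p_1,p_2).
\]
The kernel $f$, and with it every $p_G$, is bounded by $1/2$ and Lipschitz with
constant $1/2$. The function $\log f$ is Lipschitz with constant $1$.

If $G$ has distribution function $F$, its quantile function
$Q(u)=\inf\{t:F(t)\ge u\}$ is nondecreasing, maps the uniform law on $(0,1)$ to
$G$, and satisfies $Q(u)\le t$ if and only if $u\le F(t)$.

For $x_1,\ldots,x_n\in\RR$ the likelihood and the marginal likelihood are
\[
L_n(G)=\prod_{i=1}^np_G(x_i),\qquad m_n=\int L_n(G)\,d\Pi(G).
\]
The posterior distribution is
$\Pi_n(B\mid x_1,\ldots,x_n)=m_n^{-1}\int_BL_n(G)\,d\Pi(G)$. We write $\E_{G_0}$
for expectation when $X_1,\ldots,X_n$ are i.i.d.\ with density $p_{G_0}$, and
$\lesssim$ for an inequality up to a constant factor that depends only on $a$,
$\alpha$ and, where present, $k$ or $q$.

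\section{Main Results}\label{sec-main}

Throughout, $\alpha$ is a finite measure on $[-a,a]$ whose Lebesgue density is
bounded away from zero on this interval, and
\[
\varepsilon_n=(\log n/n)^{2/5}.
\]

\begin{theorem}\label{thm-wasserstein}
For every $k\ge1$ there is a constant $M$ such that, uniformly in $G_0\in\M$,
\[
\E_{G_0}\Pi_n\bigl(G:W_k(G,G_0)\ge M\varepsilon_n^{1/\max(k,2)}
\mid X_1,\ldots,X_n\bigr)\to0.
\]
\end{theorem}

For $1\le k\le2$ the rate is $(\log n/n)^{1/5}$. For every $k$ it is faster than
the first rate in \eqref{eq-old}, because
$\frac{2}{5\max(k,2)}>\frac{3}{8(k+2)}$.

\begin{theorem}\label{thm-density}
There is a constant $M$ such that, uniformly in $G_0\in\M$,
\[
\E_{G_0}\Pi_n\bigl(G:h(p_G,p_{G_0})\ge M\varepsilon_n
\mid X_1,\ldots,X_n\bigr)\to0.
\]
For every $q\in[2,\infty)$ there is also a constant $M_q$ such that, uniformly in
$G_0\in\M$,
\[
\E_{G_0}\Pi_n\bigl(G:\|p_G-p_{G_0}\|_q\ge M_q\varepsilon_n^{2(q+1)/(3q)}
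\mid X_1,\ldots,X_n\bigr)\to0.
\]
\end{theorem}

These rates are faster than the other two in \eqref{eq-old}, because
$\frac25>\frac38$ and $\frac{4(q+1)}{15q}>\frac{q+1}{q(q+2)}$ for $q\ge2$.
Convergence in mean implies convergence in probability, and our assumptions are
implied by those of \cite{GV}. Hence the two theorems contain Theorems~1 and~2 of
that paper. We do not address lower bounds.

\section{Finite Approximation}\label{sec-finite}

On either side of $x$, the function $z\mapsto f(x-z)$ is a multiple of $e^z$ or of
$e^{-z}$. Therefore mass can be rearranged inside an interval without changing the
mixture outside it, provided that two integrals are preserved. Preserving a third
integral removes the linear term from the change in the log likelihood.

\begin{lemma}\label{lem-finite}
Let $\delta>0$ satisfy $e^{2a}\delta^2\le1/2$. For every $G\in\M$ and
$x_1,\ldots,x_n\in\RR$ there is $G'\in\M$ with at most $(8a+12)/\delta$ support
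points such that
\[
L_n(G)\le\exp(e^{4a}n\delta^4)\,L_n(G').
\]
\end{lemma}

\begin{proof}
We first split $G$ into pieces that are both short and light. Let $Q$ be its
quantile function, and partition $(0,1)$ into the consecutive intervals
\[
A_j=\{u:\ j\delta\le u+Q(u)<(j+1)\delta\},\qquad j\in\mathbb{Z}.
\]
As $u+Q(u)\in(-a,a+1)$ and $\delta<1$, at most $(2a+3)/\delta$ of these are
nonempty. Discard those of length zero. Since $u$ and $Q(u)$ are both
nondecreasing in $u$, each varies by at most $\delta$ on $A_j$. Thus $A_j$ has
length $w_j\le\delta$, and the intervals $K_j=[\inf_{A_j}Q,\sup_{A_j}Q]\subset[-a,a]$
have length at most $\delta$ and disjoint interiors. If $G_j$ is the image under
$Q$ of the uniform law on $A_j$, then $G_j$ is concentrated on $K_j$ and
$G=\sum_jw_jG_j$.

Put $s(z)=\sum_{i=1}^nf(x_i-z)/p_G(x_i)$. The mean of $(e^z,e^{-z},s(z))$ under
$G_j$ lies in the convex hull of the compact set
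$\{(e^z,e^{-z},s(z)):z\in K_j\}\subset\RR^3$. By Carath\'eodory's theorem it is a
convex combination of four points of this set. In other words, some probability
measure $G_j'$ on at most four points of $K_j$ gives $e^z$, $e^{-z}$ and $s(z)$
the same integrals as $G_j$ does. Let
\[
G'=\sum_jw_jG_j',\qquad r_i=\frac{p_{G'}(x_i)}{p_G(x_i)}-1.
\]
Then $G'$ has at most $(8a+12)/\delta$ support points, and
$\sum_ir_i=\int s\,d(G'-G)=0$.

If $x_i$ is not interior to $K_j$, then on $K_j$ the function $z\mapsto f(x_i-z)$
is a multiple of $e^z$ or $e^{-z}$, and so $p_{G_j'}(x_i)=p_{G_j}(x_i)$. Hence
$r_i=0$ unless $x_i$ is interior to some $K_j$, which is then unique. In that case
$p_G(x_i)\ge e^{-2a}/2$, since $|x_i|\le a$. Moreover $f(x_i-\cdot)$ varies by at
most $\delta/2$ on $K_j$, whence
\[
|p_{G'}(x_i)-p_G(x_i)|=w_j\,|p_{G_j'}(x_i)-p_{G_j}(x_i)|\le\delta^2/2.
\]
In all cases $|r_i|\le e^{2a}\delta^2\le1/2$. Since $\log(1+r)\ge r-r^2$ for
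$r\ge-1/2$,
\[
\log\frac{L_n(G')}{L_n(G)}=\sum_i\log(1+r_i)\ge\sum_ir_i-\sum_ir_i^2
\ge-e^{4a}n\delta^4.\qedhere
\]
\end{proof}

\section{Marginal likelihood}\label{sec-marginal}

We next show that the marginal likelihood falls short of the likelihood of a finite
mixture by at most a power of $n$ per support point. Together with
Lemma~\ref{lem-finite} this gives \eqref{eq-key}.

\begin{lemma}\label{lem-dirichlet}
If $G'\in\M$ has at most $N$ support points, then for all $n\ge2$ and
$x_1,\ldots,x_n\in\RR$,
\[
\log\frac{L_n(G')}{m_n}\lesssim N\log n.
\]
\end{lemma}

\begin{proof}
Partition $[-a,a]$ into $n$ intervals $I_j$ of equal length, with midpoints $t_j$.
Then $\alpha(I_j)\ge c/n$, for a constant $c\in(0,1]$. For $z\in I_j$ the ratio
$f(x-z)/f(x-t_j)$ lies between $e^{-a/n}$ and $e^{a/n}$. Hence, for every
$G\in\M$, the likelihood $L_n(G)$ is within a factor $e^a$ of
\[
\prod_{i=1}^n\sum_{j=1}^nG(I_j)f(x_i-t_j).
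\]
This is a linear combination of the monomials $\prod_jG(I_j)^{n_j}$ with
$\sum_jn_j=n$, and its coefficients are nonnegative and free of $G$. With
$A=\alpha([-a,a])$, it therefore suffices to show for each monomial that
\begin{equation}\label{eq-monomial}
\prod_jG'(I_j)^{n_j}\le(en)^A(n^2/c)^N\int\prod_jG(I_j)^{n_j}\,d\Pi(G).
\end{equation}

We may assume that at most $N$ of the $n_j$ are positive, as otherwise the left
side vanishes. The left side is at most $\prod_jn_j!/n!$, because a multinomial
probability is at most one. Under $\Pi$ the vector $(G(I_j))_j$ is Dirichlet
distributed with parameters $\alpha(I_j)$, so the integral on the right equals
\[
\frac{\prod_{j:n_j\ge1}\alpha(I_j)^{[n_j]}}{A^{[n]}},\qquad\text{where }
b^{[m]}=b(b+1)\cdots(b+m-1).
\]
For $1\le n_j\le n$ we have
$\alpha(I_j)^{[n_j]}\ge(c/n)(n_j-1)!\ge(c/n^2)\,n_j!$, while
$A^{[n]}\le n!\prod_{i=1}^n(1+A/i)\le n!\,(en)^A$. The integral is thus at least
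$(c/n^2)^N(en)^{-A}\prod_jn_j!/n!$, which proves \eqref{eq-monomial}.
\end{proof}

\begin{proposition}\label{prop-main}
There are constants $C$ and $n_0$, depending only on $a$ and $\alpha$, such that
for $n\ge n_0$,
\begin{equation}\label{eq-regret}
L_n(G)\le e^{Cn\varepsilon_n^2}\,m_n,\qquad
\text{for all }G\in\M\text{ and }x_1,\ldots,x_n\in\RR.
\end{equation}
Consequently, for $n\ge n_0$, $M_0=\sqrt{2C+2}$ and every $G_0\in\M$,
\begin{equation}\label{eq-hellinger}
\E_{G_0}\Pi_n\bigl(G:h(p_G,p_{G_0})\ge M_0\varepsilon_n\mid X_1,\ldots,X_n\bigr)
\le e^{-n\varepsilon_n^2}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\delta=(\log n/n)^{1/5}$, which satisfies the condition of
Lemma~\ref{lem-finite} for large $n$. By Lemmas~\ref{lem-finite}
and~\ref{lem-dirichlet},
\[
\log\frac{L_n(G)}{m_n}\lesssim n\delta^4+\frac{\log n}{\delta}=2n\varepsilon_n^2.
\]
This is \eqref{eq-regret}. Applying it to both $G$ and $G_0$ gives
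$\sqrt{L_n(G)L_n(G_0)}\le e^{Cn\varepsilon_n^2}m_n$. If $B$ denotes the set in
\eqref{eq-hellinger}, then by Fubini's theorem
\begin{align*}
\E_{G_0}\Pi_n(B\mid X_1,\ldots,X_n)
&=\int_B\int_{\RR^n}\frac{L_n(G)L_n(G_0)}{m_n}\,dx\,d\Pi(G)\\
&\le e^{Cn\varepsilon_n^2}\int_B\int_{\RR^n}\sqrt{L_n(G)L_n(G_0)}\,dx\,d\Pi(G)\\
&=e^{Cn\varepsilon_n^2}\int_B\bigl(1-\tfrac12h^2(p_G,p_{G_0})\bigr)^n\,d\Pi(G)
\le e^{(C-M_0^2/2)n\varepsilon_n^2}.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{thm-wasserstein}}\label{sec-proof1}

We pass from the mixtures to the mixing distributions by integrating against one
explicit function.

\begin{lemma}\label{lem-wasserstein}
For all $G_1,G_2\in\M$,
\[
W_2^2(G_1,G_2)\le4(a^2+2)\,\|p_{G_1}-p_{G_2}\|_1.
\]
\end{lemma}

\begin{proof}
Let $F_1,F_2$ be the distribution functions and $Q_1,Q_2$ the quantile functions,
and define
\[
\psi(t)=\dist\bigl(t,\{F_1\le F_2\}\bigr)-\dist\bigl(t,\{F_1\ge F_2\}\bigr),
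\qquad\phi(x)=\int_{-\infty}^x\psi(t)\,dt.
\]
Both sets contain the complement of $[-a,a]$, so $|\psi(t)|\le\max(a-|t|,0)$ and
$|\phi|\le a^2$. Also $\psi$ is Lipschitz with constant $2$, so $|\phi''|\le2$
almost everywhere.

Fix $u\in(0,1)$ and put $y_1=Q_1(u)$ and $y_2=Q_2(u)$. If $y_1<y_2$, then
$F_1\ge u>F_2$ on $(y_1,y_2)$, and hence $\psi(t)\ge\min(t-y_1,y_2-t)$ on this
interval. If $y_2<y_1$, then in the same way $\psi(t)\le-\min(t-y_2,y_1-t)$ on
$(y_2,y_1)$. In either case, and trivially if $y_1=y_2$, we obtain
$\phi(y_2)-\phi(y_1)\ge(y_2-y_1)^2/4$. Integration over $u$ yields
\begin{equation}\label{eq-rio}
W_2^2(G_1,G_2)\le\int_0^1(Q_2-Q_1)^2\,du\le4\int\phi\,d(G_2-G_1).
\end{equation}

The function $x\mapsto(\phi-\phi'')(x)\,e^{-|x-z|}$ has primitive
$(\phi-\phi')(x)\,e^{x-z}$ on $x<z$, and primitive $-(\phi+\phi')(x)\,e^{z-x}$ on
$x>z$. Since $\phi$ and $\phi'$ are bounded, it follows that
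\[
\int(\phi-\phi'')(x)f(x-z)\,dx=\phi(z).
\]
By Fubini's theorem the right side of \eqref{eq-rio} therefore equals
$4\int(\phi-\phi'')(p_{G_2}-p_{G_1})\,dx$. Finally, $|\phi-\phi''|\le a^2+2$ almost
everywhere.
\end{proof}

On $\M$ we have $W_k\le W_2$ for $k\le2$, and $W_k^k\le(2a)^{k-2}W_2^2$ for
$k\ge2$. As the $L_1$-distance is at most twice the Hellinger distance, the lemma
gives
\[
W_k(G,G_0)\lesssim h(p_G,p_{G_0})^{1/\max(k,2)}.
\]
For large enough $M$ the set in Theorem~\ref{thm-wasserstein} is thus contained in
the set in \eqref{eq-hellinger}. Since $n\varepsilon_n^2\to\infty$, the theorem
follows.\qed

\section{Proof of Theorem~\ref{thm-density}}\label{sec-proof2}

The first assertion follows directly from \eqref{eq-hellinger}. For the second, put
$g=p_G-p_{G_0}$ and $h=h(p_G,p_{G_0})$. Both densities are bounded by $1/2$, so
$\|g\|_2^2\le2h^2$. The function $g$ is Lipschitz with constant $1$, so for every
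$x$,
\[
\|g\|_2^2\ge\int_{|t|\le|g(x)|}\bigl(|g(x)|-|t|\bigr)^2\,dt=\tfrac23|g(x)|^3.
\]
Hence $\|g\|_\infty^3\le3h^2$, and for $q\ge2$,
\[
\|g\|_q^q\le\|g\|_\infty^{q-2}\,\|g\|_2^2\lesssim h^{2(q+1)/3}.
\]
For large enough $M_q$ the second set in Theorem~\ref{thm-density} is therefore
also contained in the set in \eqref{eq-hellinger}.\qed

\end{document}
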